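\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dia}[1]{{\langle#1\rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Direct Proof of the Splitting Criterion for Exceptional Modular Forms \mbox{(mod $p$)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be an odd prime not dividing $N$, and let $f=\sum a_nq^n$ be a newform (mod $p$) of type $(k,\epsilon)$ for $\Gamma_1(N)$, with $2\leq k\leq p$ and $a_p\neq0$.
By a theorem of Deligne \cite[Prop.~12.1]{Gr}, the associated semisimple Galois representation $\rho_f$ restricts on a decomposition group at $p$ to
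$$\rho_{f,p}=\begin{pmatrix}\chi^{k-1}\lambda(\epsilon(p)/a_p)&\ast\\0&\lambda(a_p)\end{pmatrix},$$
where $\chi$ is the cyclotomic character and $\lambda(\alpha)$ is unramified with value $\alpha$ on Frobenius.
One calls $f$ \emph{exceptional} if the two diagonal characters agree, that is, if $k=p$ and $\epsilon(p)=a_p^2$.

Serre predicted that $\rho_{f,p}$ is tamely ramified exactly when $f$ has a companion form.
Gross \cite{Gr} treated the non-exceptional forms, and Coleman and Voloch \cite{CV} all forms with $k>2$.
For exceptional $f$ this decides whether $\rho_{f,p}$ is unramified, but not whether it is split.
In 2002 McMurdy \cite{Mc} gave a criterion for splitting, assuming that $\rho_f$ is irreducible and that the completed Hecke algebra $H_m$ of weight $2$ and level $Np$ is $\Zp$.
It asks for the vanishing of a cup product $\dia{[f],[f']}_I$ on the Igusa curve, together with a congruence for Coleman's $p$-adic inner product.
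His proof descends the Serre--Tate parameter of a $p$-divisible group to a finite extension of $\Qp$.
It then evaluates that parameter by the Kodaira--Spencer formula \cite[Thm.~4.4]{CV} and by Coleman's formula \cite[Thm.~2.1]{C1}.

Our aim is to prove McMurdy's theorem without the Serre--Tate parameter, without either formula, and without quoting the theorem on companion forms.
We do so by proving a stronger statement: under his hypotheses \emph{the cup product is never zero and $\rho_{f,p}$ is always ramified}.
The two sides of the criterion are therefore equivalent because both are false.
There are three steps.
A companion form would make $U_p$ act non-semisimply, which $H_m=\Zp$ forbids (Section 3).
In the absence of a companion form, Serre duality shows that the cup product is nonzero (Section 4).
Finally, if $\rho_{f,p}$ were unramified, a logarithmic derivative would show that $[f']=0$ (Section 5).
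The normalization of the cup product needs some care, and is explained in Section 4.

Several of the ideas have been used before.
The two embeddings of weight $1$ in weight $p$ are exploited in \cite[Sect.~4]{Gr}, \cite{Ed} and \cite{Wi}.
In particular, Wiese \cite[Cor.~4.4]{Wi} showed that multiplicity one fails when $\rho_{f,p}$ is unramified and scalar.
This already rules out splitting when $H_m=\Zp$, but his proof depends on the theorem on companion forms.
The use of $[f']$ as an obstruction class is due to Gross, and the idea of detecting it on a first order neighborhood of the special fiber is due to Coleman and Voloch.
Section 5 is a direct proof of the case of their result that we need.
It uses the logarithmic differential of a torsion divisor class, as in \cite{Se} and \cite{C2}.

\section{$\rho_f$ and the Curve $X_1(Np)$}

In this section we fix notation and state the standard facts that we use.
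As in \cite{Mc}, we assume throughout that $p>2$, that $f$ is exceptional, that $\rho_f$ is irreducible, and that $H_m=\Zp$.
(Irreducibility is imposed in Section 2 of that paper and recalled in its closing remark.)

Here $H$ is the Hecke algebra of weight $2$ cusp forms for $\Gamma_1(Np)$.
It is generated by $U=U_p$, the diamond operators, and the $T_l$ for primes $l\neq p$, where $T_l$ means $U_l$ if $l\mid N$.
The maximal ideal $m$ is given by
$$T_l\equiv a_l,\qquad U\equiv a_p,\qquad \dia{d}_N\equiv\epsilon(d),\qquad\dia{d}_p\equiv d^{-1}.$$
Thus $f$ has coefficients in $\Fp$.
It lifts to a weight $2$ newform $F=\sum A_nq^n$ over $\Zp$ of character $\epsilon_N\tau^{-1}$, with $\tau$ the Teichm\"uller character \cite[Prop.~9.3]{Gr}.
This form spans the $m$-part of the space of cusp forms.

\medskip\noindent\emph{The model} \cite[Sects.~7, 8]{Gr}.
Let $L$ be the completed maximal unramified extension of $\Qp(\zeta_p)$, with ring of integers $R$ and uniformizer $\pi=1-\zeta_p$.
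Note that $\pi^2\mid p$.
The curve $X_1(Np)$ has a regular model $X$ over $R$ whose special fiber consists of two smooth curves $I$ and $I'$, crossing transversally at the set $S$ of supersingular points.
The component $I$ through $\infty$ is the Igusa curve.
The Atkin--Lehner automorphism $w=w_{\zeta_p}$ exchanges the components, while $w_N$ and the diamond operators preserve them.

Near any closed point we may write $\pi=xy$, where $y$ is an equation for $I$ and $x$ is an equation for $I'$.
Then $dx/x=-dy/y$ is a local section of the dualizing sheaf $\Omega$.
The $H$-module $H^0(X,\Omega)$ is compatible with base change, and its $m$-part is $R\,\omega_F$.
Here and below $\omega_g=g\,dq/q$.

\medskip\noindent\emph{The Igusa curve} (\cite[Sect.~5]{Gr}, \cite[12.8]{KM}; see also \cite[Sect.~3]{Ca}).
Let $M_j$ be the space of Katz modular forms of weight $j$ for $\Gamma_1(N)$ over $\Fpbar$.
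On $I$ the Hasse invariant has a $(p-1)$st root with $q$-expansion $1$ and divisor $S$, on which $\dia{d}_p$ acts by $d^{-1}$.
Dividing by its powers, we identify
$$M_j=\{g\in H^0(I,\OO(jS)):\ \dia{d}_p\,g=d\cdot g\ \text{ for all } d\}\qquad(j=1,p)$$
without changing $q$-expansions.
In particular $M_1\subset M_p$.
The differential $dq/q$ has divisor $pS-(\text{cusps})$.
The map $g\mapsto\omega_g$ identifies the cusp forms in $M_p$ with the holomorphic differentials on $I$ on which $\dia{d}_p=d^{-1}$.
With $\theta=q\,d/dq$ we have $dg=\omega_{\theta g}$.
The correspondence $T_l$ acts on $\omega_g$ through the usual operator on $g$, and on the function $g$ through $l$ times the usual operator.

\medskip\noindent\emph{The form $F|w$} (\cite[Thm.~2.1]{AL}, \cite[Prop.~6.14]{Gr}).
We have $w^*\omega_F=\gamma\,\omega_{F'}$, where $F'$ is the newform with $A'_n=\tau(n)A_n$ for $p\nmid n$ and $A'_p=p\,\epsilon_N(p)/A_p$.
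The constant $\gamma$ is a unit times the Gauss sum
$$\sum_{d=1}^{p-1}\tau(d)^{-1}\zeta_p^d\equiv\sum_{d=1}^{p-1}\tau(d)^{-1}(1-d\pi)\equiv\pi\pmod{\pi^2}.$$
Since $F'$ reduces to $\theta f$, the differential $w^*\omega_F$ is divisible by $\pi$ along $I$, and
\begin{equation}\label{gauss}
(\pi^{-1}w^*\omega_F)|_I\ \text{ is a nonzero constant multiple of }\ df.
\end{equation}

\medskip\noindent\emph{The Jacobian} \cite[Props.~11.8, 12.9]{Gr}.
Let $H$ act on $J=J_1(Np)$ by the same pull-backs and push-forwards that define its action on differentials, and let $W$ be the $m$-part of $J[p]$.
Then $W$ is a twist of $\rho_f$ by a character of conductor dividing $Np$.
The $m$-part of $J[p^\infty]$ has good reduction over $R$, with connected and \'etale parts of height $1$.
(Transposing the Hecke action replaces these groups by their Cartier duals, and affects neither statement.)

\begin{note}
Since $\epsilon(-1)=-1$, we have $N\geq3$.
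For $N=3,4$ the geometric statements are to be read on the moduli stack.
Concretely, one makes local calculations on the cover with full level $N$ structure, and takes sections and cohomology classes invariant under $\Gamma_1(N)/\Gamma(N)\cong\Z/N\Z$.
As $p\nmid N$, taking invariants is exact and respects Serre duality, so the arguments below are unchanged.
\end{note}

\section{Forms of Weight $1$}

Let $V$ be the operator $g(q)\mapsto g(q^p)$.
It maps $M_1$ into $M_p$, commutes with the Hecke operators away from $p$, and satisfies $UV=1$.
The operator $T_p$ is $U$ on $M_p$ and is $U+\dia{p}_NV$ on $M_1$ \cite[Sect.~4]{Gr}.
As a set of functions on $I$, the space $VM_1$ consists of the $p$th powers of the elements of $M_1$.
Looking at the orders of poles, we get
$$M_1\cap VM_1=0,\qquad \ker(\theta|M_p)=VM_1.$$

For $j=1,p$, let $E_j\subset M_j$ be the generalized eigenspace on which all $T_l-a_l$ with $l\neq p$, and all $\dia{d}_N-\epsilon(d)$, are nilpotent.
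It consists of cusp forms.
Indeed, for $l\equiv1\pmod{Np}$ the operator $T_l$ doubles the value at each cusp, and $a_l=2$ for all such $l$ would make $\rho_f$ reducible.

\begin{theorem}\label{weightone}
We have $E_1=0$ and $E_p=\Fpbar\,f$.
\end{theorem}
\begin{proof}
We first claim that any $g\in E_p$ killed by a power of $U-a_p$ is a multiple of $f$.
Extend the holomorphic differential $\omega_g$ by zero on $I'$ and lift it to $H^0(X,\Omega)$.
Restriction to $I$ commutes with $H$, as one sees on $q$-expansions.
We may therefore project the lift to the $m$-part $R\,\omega_F$ without changing its restriction.
This proves the claim.

Suppose that $E_1\neq0$.
Then it contains a normalized eigenform $h$ for all the Hecke operators, including $T_p$.
Since $\theta(f-h)=0$, we have $f=h+Vg$ with $g\in M_1$.
Applying $U$ gives
$$a_ph+a_pVg=(T_ph+g)-\epsilon(p)Vh.$$
Compare the components in $VM_1$ and use $\epsilon(p)=a_p^2$.
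We find $g=-a_ph$, so
$$f=h-a_pVh=(U-a_p)Vh.$$
Thus $Vh\in E_p$ is killed by $(U-a_p)^2$ but not by $U-a_p$, contradicting the claim.
Hence $E_1=0$.

If $E_p\neq\Fpbar f$, the claim shows that $U$ has an eigenvalue other than $a_p$ on $E_p$.
Then $E_p$ contains a normalized eigenform $f_2\neq f$.
But $f-f_2$ lies in $E_p\cap\ker\theta=VE_1=0$.
\end{proof}

\section{The Cup Product $\dia{[f],[f']}_I$}

We begin by recalling the classes of \cite[Sect.~13]{Gr}.
The class $[f]\in H^1_{DR}(I)$ is that of the holomorphic differential $\omega_f$.
The class $[f']$ belongs to $f'=\theta f$, for which $\omega_{f'}=df$.
At $s\in S$ choose a parameter $x$ on $I$ with $\dia{d}_px=d^{-1}x$.
Only exponents congruent to $-1$ modulo $p-1$ can occur in the expansion of $f$, so
\begin{equation}\label{expansion}
f=(\alpha_s/x)^p+\beta_s/x+r_s,\qquad \alpha_s,\beta_s\in\Fpbar,\quad r_s\in\OO_{I,s}.
\end{equation}
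The class $[f']$ is formed from $df$ using local primitives of its polar parts that have poles of order less than $p$, namely the $\beta_s/x$.
Write $\beta=(\beta_s/x)_{s\in S}$, an element of the middle term of the exact sequence
\begin{equation}\label{sequence}
H^0(I,\OO(S))\longrightarrow H^0(I,\OO(S)/\OO)\stackrel{\partial}{\longrightarrow}H^1(I,\OO).
\end{equation}
Up to sign, $\partial\beta$ is the image of $[f']$ in $H^1(I,\OO)$.
The cup product of a holomorphic differential with $[f']$ is thus its Serre duality pairing with $\partial\beta$.
The quantity in the criterion is
$$\dia{[f],[f']}_I=w_N^*[f]\cup[f']=\pm\sum_{s\in S}\operatorname{Res}_s\Bigl(\frac{\beta_s}{x}\,w_N^*\omega_f\Bigr).$$

\begin{note}
The operator $w_N$ does not appear in the notation of \cite{Mc}, but it must be understood there.
The cup product in \cite[Sect.~5]{Mc} is that of $[f']$ with $(w^*\eta)|_I$, where $\eta$ generates the part of $H^0(X,\Omega)$ belonging to the Rosati conjugate of $m$.
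This generator is written $\omega_{F|w}$ in that paper.
Since the Rosati involution on $H$ is conjugation by $w_Nw$, it is a unit times $w^*w_N^*\omega_F$, which gives the expression above.
If $f$ is an eigenvector of $w_N$, omitting $w_N$ makes no difference.
In general it cannot be omitted, since $[f]\cup[f']$ vanishes for trivial reasons whenever $\epsilon^2\neq1$.
\end{note}

\begin{theorem}\label{cup}
We have $\dia{[f],[f']}_I\neq0$.
\end{theorem}
\begin{proof}
First we show that $\beta\neq0$.
By $q$-expansions, the Cartier operator $C$ fixes $dq/q$ and sends $\omega_f$ to $a_p\omega_f$.
If $\beta_s=0$, then (\ref{expansion}) gives
$$a_p\,\omega_f=\frac{\alpha_s}{x}\,\frac{dq}{q}+C\Bigl(r_s\frac{dq}{q}\Bigr).$$
Both terms on the right vanish at $s$, because $dq/q$ is divisible by $x^p$.
But $\omega_f$ vanishes at $s$ only if $\alpha_s=0$.
So if $\beta$ were zero, the nonconstant function $f$ would have no poles.

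The Hecke correspondences away from $p$ preserve $S$ and are \'etale above it.
Hence they act on the sequence (\ref{sequence}).
They also commute with $d$, and $\beta$ is determined by the polar part of $df$.
Therefore $\beta$ is an eigenvector with the same eigenvalues as the function $f$:
$$T_l\mapsto la_l,\qquad\dia{d}_N\mapsto\epsilon(d),\qquad\dia{d}_p\mapsto d.$$
The corresponding generalized eigenspace of $H^0(I,\OO(S))$ is $E_1$, which is zero by Theorem \ref{weightone}.
It follows that $\partial\beta\neq0$.

By Serre duality, $\eta\mapsto w_N^*\eta\cup\partial\beta$ is then a nonzero linear form on $H^0(I,\Omega^1_I)$.
Conjugation by $w_Nw$ transposes the Hecke operators.
For the pairing twisted by $w_N$ alone, the adjoints of $T_l$, $\dia{d}_N$, $\dia{d}_p$ are accordingly $\dia{l}_p^{-1}T_l$, $\dia{d}_N$, $\dia{d}_p^{-1}$, by the commutation rules of \cite[Sect.~1]{AL}.
So our linear form is an eigenvector with eigenvalues $a_l$, $\epsilon(d)$, $d^{-1}$.
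It must be nonzero on the generalized eigenspace of $H^0(I,\Omega^1_I)$ with these eigenvalues.
That space is $E_p\,dq/q$, which is spanned by $\omega_f$ by Theorem \ref{weightone}.
\end{proof}

\section{Computing $[f']$ from a $p$-torsion Point}

Let $A$ be the semilocal ring of $X$ at the generic points of $I$ and $I'$.
Congruences between differentials will be taken in $\Omega_A$.
This module contains $dt/t$ for every nonzero rational function $t$, since along each component $t$ is a unit times a power of $\pi$.
It is also stable under $H$.
Indeed, the $j$-invariants of isogenous curves are integral over one another, so $A$ has the same integral closure under the two projections of a Hecke correspondence, and pull-back followed by trace preserves regular differentials.

\begin{lemma}\label{dlog}
Let $P\in W\cap J(L)$ have nonzero reduction on the N\'eron model.
Then there are a rational function $u$, whose divisor on $X$ is divisible by $p$, and a unit $c\in R^*$, such that
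$$du/u\equiv c\,\omega_F\pmod p.$$
\end{lemma}
\begin{proof}
Represent $P$ by a divisor $D$ on $X_L$ and write $pD=\operatorname{div}(u)$ there.
Scale $u$ to be a unit along $I$, and let $i$ be its order along $I'$.
Since $X$ is regular, near any closed point $z$ we have $u=u_zt^px^i$, with $u_z$ a unit at $z$ and $t$ an equation for the closure of $D$.
Hence
\begin{equation}\label{local}
du/u\equiv du_z/u_z+i\,dx/x\pmod p.
\end{equation}
So $du/u$ defines an element $\delta(P)$ of $H^0(X,\Omega/p)=H^0(X,\Omega)/p$.
This construction applies to any point of $J(L)[p]$, and is independent of the choices.
The map $\delta$ is additive, and it commutes with $H$ because $d\log$ carries norms to traces.
Thus $\delta(P)$ lies in the $m$-part, and $du/u\equiv c\,\omega_F$ for some $c\in R$.

Restrict (\ref{local}) to $I$ and take the residue at a point of $S$.
Since $\omega_f$ is holomorphic, we get $p\mid i$.
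So the divisor of $u$ on $X$ is $p\mathcal{D}$, where $\OO(\mathcal{D})$ is a $p$-torsion line bundle extending $P$.
We can now write $u=u_zt_z^p$, with $u_z$ a unit at $z$ and $t_z$ a local equation for $\mathcal{D}$.

Suppose that $\pi\mid c$.
Then on either component each $du_z$ vanishes, so each $u_z$ is a $p$th power there.
These $p$th roots trivialize the cocycle $t_z/t_{z'}$.
Thus $\OO(\mathcal{D})$ is trivial on both $I$ and $I'$.
The line bundles on the special fiber with this property form a torus, and a torus has no $\Fpbar$-points of order $p$.
So $P$ reduces to zero, contrary to assumption.
\end{proof}

\begin{theorem}\label{exact}
If $\rho_{f,p}$ is unramified, then $df=dg$ for some $g\in H^0(I,\OO(S))$.
In particular $[f']=0$.
\end{theorem}
\begin{proof}
The hypothesis implies $W\subset J(L)$, since $W$ is a twist of $\rho_f$ by a character that is trivial over $L$.
As the \'etale part has height $1$, some point of $W$ has nonzero reduction.
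Take $u$ and $c$ as in Lemma \ref{dlog}, and put $v=w^*u$.
The divisor of $v$ on $X$ is divisible by $p$, and
$$dv/v\equiv c\,w^*\omega_F\pmod{\pi^2}.$$
Both properties persist when $v$ is multiplied by a $p$th power.
We may therefore assume that $v$ is a unit along $I$.
The right side vanishes on $I$, so $v|_I$ is a $p$th power, and we may further assume that $v|_I=1$.
Set
$$g=\frac{v-1}{\pi}\Big|_I.$$
Dividing the congruence by $\pi$ and using (\ref{gauss}), we see that $dg$ is a nonzero constant multiple of $df$.

It remains to bound the poles of $g$.
At a point $z\in I$, write $v=v_zt^p$ with $v_z\in\OO_{X,z}^*$.
Since $v|_I=1$, the function $t|_I$ is a unit at $z$.
Lift it to $\OO_{X,z}^*$ and absorb the $p$th power of the lift into $v_z$.
We then have $t|_I=1$ and $v_z|_I=1$.
The first equality gives $t^p\equiv1\pmod{\pi^2}$ along $I$, and the second gives $v_z=1+yr$ with $r\in\OO_{X,z}$.
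As $\pi=xy$,
$$g=\frac{v_z-1}{\pi}\Big|_I=\frac{r}{x}\Big|_I.$$
Now $x|_I$ is a unit at $z$ if $z\notin S$, and a parameter if $z\in S$.
Hence $g\in H^0(I,\OO(S))$.
After rescaling $g$ we have $dg=df$.
The polar part of $g$ is then $\beta$, so the cocycle defining $[f']$ is a coboundary.
\end{proof}

\section{The Main Theorem}

Let $(\ ,\ )_\infty$ denote the inner product of \cite{C1}.
The last sentence of the following statement is the main theorem of \cite{Mc}.

\begin{theorem}
Let $p>2$, and let $f$ be exceptional with $\rho_f$ irreducible and $H_m=\Zp$.
Then $\dia{[f],[f']}_I\neq0$ and $\rho_{f,p}$ is ramified.
In particular, $\rho_{f,p}$ is split if and only if
$$(\omega_F,\omega_{F|w})_\infty\equiv0\pmod{\pi^{p+1}}\qquad\text{and}\qquad\dia{[f],[f']}_I=0.$$
\end{theorem}
\begin{proof}
The cup product is nonzero by Theorem \ref{cup}.
Hence $[f']\neq0$, and $\rho_{f,p}$ is ramified by Theorem \ref{exact}.
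Its two diagonal characters are unramified, so it is not split.
The displayed pair of conditions also fails, whatever the value of the inner product, because the second one does.
\end{proof}

\begin{remark}
The two examples mentioned at the end of \cite{Mc} both have reducible $\rho_f$.
Their companion forms are Eisenstein series, which escape the argument of Section 3 because $H$ acts only on cusp forms.
The theorem shows that an irreducible split example can occur only when $H_m$ is larger than $\Zp$.
\end{remark}

\end{document}
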